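\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp $L^6$ Fourier moments and triple sums for fractal measures on the paraboloid in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that every $s$-Frostman measure $\mu$ on the truncated paraboloid in $\R^3$, $0<s\le2$, satisfies the sharp estimate
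\[
\int_{B(0,R)}|\widehat\mu|^6\lesssim_\eps R^\eps\max\{R^{3-2s},R^{2-s}\}.
\]
This settles the analogue in $\R^3$ of Orponen's sixth moment problem for the parabola. It determines the optimal exponent for all $p\ge2$ when $s\le1$, and the smallest possible dimension of a triple sumset. The main step bounds the number of pairs with a fixed difference, using the two-ends Furstenberg estimate of Wang and Wu.
\end{abstract}

\section{Introduction}

\subsection{The main results for the paraboloid}

Write
\[
\Phi(x)=(x,|x|^2)\quad(x\in\R^2),\qquad \PP=\Phi([0,1)^2).
\]
We say that a probability measure $\mu$ is $s$-Frostman if $\mu(B(z,r))\le Cr^s$ for every ball. Its Fourier transform is $\widehat\mu(\xi)=\int e^{-2\pi iz\cdot\xi}\,d\mu(z)$.

\begin{theorem}\label{thm:fourier}
Suppose that $0<s\le2$ and that $\mu$ is an $s$-Frostman measure on $\PP$. Then for all $\eps>0$ and $R\ge2$,
\begin{equation}\label{eq:fourier}
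\int_{B(0,R)}|\widehat\mu(\xi)|^6\,d\xi\lesssim_{\eps,s,C}R^\eps\max\{R^{3-2s},R^{2-s}\}.
\end{equation}
\end{theorem}

Since $|\widehat\mu|\le1$, the same bound holds for every higher moment. We record two further consequences.

\begin{corollary}\label{cor:main}
{\rm(a)} If $0<s\le1$ and $\mu$ is an $s$-Frostman measure on $\PP$, then for every $2\le p<\infty$,
\[
\int_{B(0,R)}|\widehat\mu(\xi)|^p\,d\xi\lesssim_{\eps,s,C}R^\eps\max\{R^{3-s(p+2)/4},R^{3-2s}\}.
\]
{\rm(b)} Every nonempty Borel set $A\subset\PP$ satisfies
\[
\dimH(A+A+A)\ge\min\{2\dimH A,\ \dimH A+1\}.
\]
\end{corollary}

None of these exponents can be improved. Moreover, \eqref{eq:fourier} remains sharp for every $p>6$, and (b) remains sharp for any larger number of summands. See Remark~\ref{rem:sharp}.

The results have a discrete counterpart. A $\delta$-separated set $P\subset\PP$ is a $(\delta,s,C)$-KT (Katz--Tao) set if each ball of radius $\rho\ge\delta$ contains at most $C(\rho/\delta)^s$ of its points. Its $(k,\delta)$-energy is
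\[
\E_{k,\delta}(P)=\#\{(p_1,\dots,p_{2k})\in P^{2k}:|p_1+\dots+p_k-p_{k+1}-\dots-p_{2k}|\le\delta\}.
\]
Two examples show what to expect. In both of them $n=\lfloor\delta^{-s/2}\rfloor$ and $\#P=n^2\asymp\delta^{-s}$.

\medskip
\noindent\textbf{The lattice example.}
Take $P=\Phi(n^{-1}\Z^2\cap[0,1)^2)$. A ball of radius $\rho\le 1$ contains $O(1+n^2\rho^2)$ points, so $P$ is a $(\delta,s)$-KT set. All sums of points of $P$ lie in $n^{-1}\Z^2\times n^{-2}\Z$. Hence the $k$-fold sums meet $O_k(n^2\min\{n^2,\delta^{-1}\})$ cubes of side $\delta$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:lattice}
\E_{k,\delta}(P)\gtrsim_k\delta^{\min\{2s,s+1\}}(\#P)^{2k}.
\end{equation}

\medskip
\noindent\textbf{The train track example.}
This configuration goes back to Katz and Tao \cite{KT}. Let $s\le1$ and
\[
P=\{\Phi(i\sqrt\delta/n,\ j/n):0\le i,j<n\}.
\]
A ball of radius $\rho$ contains $O(1+n\rho/\sqrt\delta)$ points if $\rho\le\sqrt\delta$, and $O(n+n^2\rho)$ points if $\sqrt\delta\le\rho\le1$. So $P$ is again a $(\delta,s)$-KT set. The index $i$ changes the last coordinate by at most $\delta$. Therefore the double sums meet $O(n^3)$ cubes of side $\delta$, the triple sums meet $O(n^4)$, and
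\begin{equation}\label{eq:track}
\E_{2,\delta}(P)\gtrsim\delta^{-5s/2},\qquad \E_{3,\delta}(P)\gtrsim\delta^{-4s}.
\end{equation}

\medskip
The train track has a larger $(2,\delta)$-energy than \eqref{eq:lattice} provides, but the two lower bounds agree for $k=3$. We prove that at $k=3$ no set does better.

\begin{theorem}\label{thm:main}
Suppose that $0<s\le2$ and that $P\subset\PP$ is a $(\delta,s,C)$-KT set with $N$ points. Then for all $\eps>0$,
\begin{equation}\label{eq:main}
\E_{3,\delta}(P)\lesssim_{\eps,s,C}\delta^{-\eps}N^3\max\{\delta^{-s},\delta^{1-2s}\}.
\end{equation}
In particular $\E_{3,\delta}(P)\lesssim\delta^{-\eps}\max\{\delta^{-4s},\delta^{1-5s}\}$.
\end{theorem}

\subsection{The parabola, the cone and the fourth energy}

Orponen \cite{O} began the study of $L^p$ averages of $\widehat\mu$ for Frostman measures on the parabola. Orponen, Puliatti and Py\"or\"al\"a \cite{OPP} showed that the optimal exponent is $2-\min\{3s,s+1\}$ in the limit $p\to\infty$, and asked whether $p=6$ suffices \cite[Question 1]{OPP}. They proved this for $s\ge2/3$. Later progress can be found in \cite{DO1,OWY,OS}. Theorem~\ref{thm:fourier} answers both the limiting question and the sixth moment question for the paraboloid in $\R^3$. It neither uses nor implies the sharp estimate for the parabola.

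In $\R^3$, Demeter \cite{D} recently found the sharp sixth moment for the cone. For the paraboloid the closest work is by Demeter and O'Regan \cite{DO2}, who study $\E_{2,\delta}$. When $s\le1$, decoupling gives $\E_{2,\delta}(P)\lesssim\delta^{-5s/2-\eps}$, which is sharp by \eqref{eq:track}. This yields $\E_{3,\delta}(P)\lesssim\delta^{-9s/2-\eps}$ and the exponent $3-3s/2$ in \eqref{eq:fourier}, the best bounds that we know of in the literature. A sharp fourth moment bound implies Theorem~\ref{thm:fourier} only when $s\ge4/3$; see the exponents in \cite[Conjecture 6.2]{DO2}. For $s<4/3$ we are not aware of an earlier proof of the exponent in \eqref{eq:fourier} for any finite $p$.

Our argument shares a broad outline with \cite{D}: fix the value of the sum, treat its fibre as a point--line incidence problem, and bound the fibre uniformly, leaving the flat configurations to a separate argument. On the cone, the Fu--Ren theorem \cite{FR} gives a sharp enough bound for every fibre. On the paraboloid, individual fibres can be too large. We fix a difference of two points and show that a uniform bound holds after a small set of pairs is deleted, provided that the measures do not concentrate on thin rectangles in the relevant directions (Proposition~\ref{prop:fibre}). We then show that a Frostman measure splits into pieces, each of which has only boundedly many bad directions (Lemma~\ref{lem:split}).

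Together these give a sharp fourth moment bound for the part of $\widehat\mu$ that comes from many caps in general position (Proposition~\ref{prop:broad}). Its exponent is the one predicted for four separated sets in \cite[Conjecture 6.1]{DO2}, where $7/3$ is proved at $s=1$ and $2$ is conjectured. We need many caps rather than four, so we do not prove that conjecture. The remaining, nearly collinear, part is handled by induction on scales, and this is where $p=6$ is needed.

\begin{remark}[Sources of the ingredients]
The deep inputs are the theorem of Wang and Wu \cite{WW}, which builds on the Furstenberg set theorem of Ren and Wang \cite{RW}, and decoupling for the parabola \cite{BD}. Rectangular non-concentration and its incidence theory are due to Demeter and O'Regan \cite{DO1}; see also \cite{OWY} and \cite[Section 2]{DO2}. Proposition~\ref{prop:rich} is a weighted and directional version of their estimate. Intersections of transverse rectangles are used to control rectangular concentration in \cite{DO2} and \cite{OA}. The iteration that alternates between the two ends of a line is modeled on Orponen, Shmerkin and Wang \cite{OSW}. Section~\ref{sec:energy} uses the broad--narrow method of Bourgain and Guth \cite{BG}, with lower dimensional decoupling as in \cite{DZ}.
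\end{remark}

\section{A warm-up: exact energy and right angles}

The case $\delta=0$ is classical, and it shows where the lines come from. The argument is that of Pach and Sharir \cite{PS}; the connection with the paraboloid appears in \cite{BD}. For distinct $x,y\in\R^2$, let $\ell(x,y)$ be the line through them. Let $\ell^\perp(x,y)$ be the line through $x$ perpendicular to $\ell(x,y)$.

\begin{proposition}
If $P\subset\PP$ has $N\ge2$ points, then $\E_{2,0}(P)\lesssim N^2\log N$ and $\E_{3,0}(P)\lesssim N^4\log N$.
\end{proposition}

\begin{proof}
Write $P=\Phi(X)$, and let $n(q)$ count the pairs $(x,y)\in X^2$ with $\Phi(x)-\Phi(y)=q$. If $v=x-y$, then
\begin{equation}\label{eq:linear}
\Phi(x)-\Phi(y)=(v,\ 2x\cdot v-|v|^2).
\end{equation}
So for fixed $q\ne0$ the line $\ell^\perp(x,y)$ is the same for all these pairs, and $n(q)$ is at most the number of points of $X$ on it. It follows that $\E_{2,0}(P)=\sum_qn(q)^2$ is at most $2N^2$ plus the number of triples in $X$ forming a right angle.

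Consider the right angles for which the richer of the two legs lies on a line with between $\lambda$ and $2\lambda$ points, $\lambda\ge2$. By Szemer\'edi--Trotter there are $O(N^2\lambda^{-3}+N\lambda^{-1})$ such lines. Each accounts for $O(\lambda^3)$ of these angles. It also accounts for $O(\lambda N)$, since the point off the line determines the vertex. This gives $O(N^2)$ angles for each dyadic $\lambda$. Finally, $\E_{3,0}(P)\le N^2\E_{2,0}(P)$ by Young's inequality.
\end{proof}

\begin{remark}[Lines and tubes]
The Szemer\'edi--Trotter bound fails for $\delta$-tubes. When $s=1$, the train track has $\asymp\delta^{-1}$ tubes with $\asymp\delta^{-1/2}$ points each. However, these rich tubes occur only near the horizontal and vertical directions. The next section shows that failures of this kind are always confined to a few directions.
\end{remark}

\section{Fibres with a fixed difference}

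We fix $0<\sigma\le1$; in the applications $\sigma=\min\{s,1\}$. Implicit constants may depend on $\sigma$ and $\eps$. We take $\delta\le1$ to be a power of $2$ and put $\Lambda=\log_2(2/\delta)$.

\subsection{Measures at scale $\delta$}

For a finite positive measure $m$ on $\R^2$ or $\R^3$, let $\|m\|$ be its mass and set
\[
D_\delta(m)=\sum_Qm(Q)^2,\qquad w_\delta(\xi)=(1+\delta|\xi|)^{-10},
\]
where $Q$ runs over the dyadic cubes of side $\delta$. We will often use the following standard facts.

\begin{lemma}\label{lem:positive}
Let $m$ be a finite positive measure on $\R^d$, $d\in\{2,3\}$, and let $C>0$. Then
\[
(m\times m)\{|u-v|\le C\delta\}\asymp_CD_\delta(m)\asymp\delta^d\int_{B(0,1/\delta)}|\widehat m|^2.
\]
If $m'$ is a complex measure with $|m'|\le m$, then $\delta^d\int|\widehat{m'}|^2w_\delta\lesssim D_\delta(m)$.
\end{lemma}

\begin{proof}
For the first comparison, use $2m(Q)m(Q')\le m(Q)^2+m(Q')^2$ in one direction, and cut each $Q$ into $O_C(1)$ smaller cubes in the other. For an even Schwartz function $\phi$,
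\[
\delta^d\int\widehat\phi(\delta\xi)|\widehat{m'}(\xi)|^2\,d\xi=\iint\phi\Big(\frac{u-v}\delta\Big)\,dm'(u)\,\overline{dm'(v)}.
\]
Choose $\phi$ compactly supported with $\widehat\phi\ge1_{B(0,1)}$. This shows that $\delta^d\int_{B(0,1/\delta)}|\widehat{m'}|^2\lesssim D_\delta(m)$. By modulating $m'$ we get the same bound on every ball of radius $1/\delta$, and summing gives the weighted estimate. For the remaining inequality take $m'=m$ and $\phi\ge0$ with $\phi(0)>0$ and $\widehat\phi\le1_{B(0,1)}$.
\end{proof}

Until the end of Section~\ref{sec:energy}, $\mu$ and $\nu$ denote finitely supported positive measures on $[0,1)^2$. Define
\[
[\mu]_\delta=\sup_{x\in\R^2,\ r\ge\delta}r^{-\sigma}\mu(B(x,r)),\qquad F_\mu(\xi)=\int e^{-2\pi i\xi\cdot\Phi(x)}\,d\mu(x).
\]
Note that $\|\mu\|\le[\mu]_\delta$. With the shorthand $\sum^\pm z_i=z_1+z_2+z_3-z_4-z_5-z_6$, put
\[
\cE_\delta(\mu)=\mu^{\otimes6}\big\{\big|\textstyle\sum^\pm\Phi(x_i)\big|\le\delta\big\}.
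\]
Lemma~\ref{lem:positive}, applied to the triple convolution of the image of $\mu$ under $\Phi$, gives
\begin{equation}\label{eq:energyF}
\cE_\delta(\mu)\asymp\delta^3\int_{B(0,1/\delta)}|F_\mu|^6\asymp\delta^3\int|F_\mu|^6w_\delta.
\end{equation}
It also shows that replacing the tolerance $\delta$ by $C\delta$ changes $\cE_\delta$ by a bounded factor. All our results follow from one inequality.

\begin{theorem}\label{thm:weighted}
For every $\eps>0$,
\[
\cE_\delta(\mu)\lesssim_\eps\delta^{\sigma-\eps}\,[\mu]_\delta^2\,\|\mu\|^2\,D_\delta(\mu).
\]
\end{theorem}

\subsection{Splitting a measure according to directions}

Directions are taken modulo $\pi$. The direction of an $a\times b$ rectangle, $a\ge b$, is that of its side of length $a$. Let $\Theta$ be a set of directions and $M\ge1$. We say that $\mu$ satisfies $\mathrm R(\Theta,M)$ if
\[
\mu(V)\le M(ab)^{\sigma/2}
\]
for every $a\times b$ rectangle $V$ with $a\ge b\ge\delta$ and direction in $\Theta$. This property passes to restrictions of $\mu$.

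\begin{lemma}[Few bad directions]\label{lem:split}
Let $\Theta_1,\dots,\Theta_J$ be sets of directions at mutual distance at least $c>0$, and let $k\ge1$ be an integer. If $[\mu]_\delta\le1$, then $\mu$ is the sum of its restrictions to $O(\Lambda)$ disjoint sets, each of which satisfies $\mathrm R(\Theta_j,O(\delta^{-1/k}))$ for all but at most $(k+1)^2$ indices $j$. The implicit constants depend on $J,c,k$.
\end{lemma}

\begin{proof}
Let $S=\{\delta^{i/k}:0\le i\le k\}$, and let $L$ be a large constant. Fix $a\ge b$ in $S$ and put $t=L(ab)^{\sigma/2}$.

For each $j$ separately we run a greedy procedure. As long as some $a\times b$ rectangle with direction in $\Theta_j$ contains unassigned points of total mass greater than $t$, we assign those points to it. We obtain rectangles $V_{j,l}$ and disjoint sets $Y_{j,l}\subset V_{j,l}$ with $\mu(Y_{j,l})>t$. Their union $X_j=X_j(a,b)=\bigcup_lY_{j,l}$ satisfies
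\begin{equation}\label{eq:greedy}
\mu(V\setminus X_j)\le t\quad\text{for every $a\times b$ rectangle $V$ with direction in $\Theta_j$.}
\end{equation}

Let $j\ne j'$. There are at most $\|\mu\|/t$ indices $l$. For each $l$, the sets $Y_{j',l'}$ that meet $V_{j,l}$ are disjoint and lie in one ball of radius $O(a)$, so there are $O(a^\sigma/t)$ of them. Each intersection $V_{j,l}\cap V_{j',l'}$ lies in a ball of radius $O(b/c)$, and so has mass $O(b^\sigma)$. Consequently
\[
\mu(X_j\cap X_{j'})\lesssim\frac{\|\mu\|}t\cdot\frac{a^\sigma}t\cdot b^\sigma=\frac{\|\mu\|}{L^2}.
\]
Let $Z$ be the union of these intersections over all $j\ne j'$ and all $(a,b)$. Choose $L$ so that $\mu(Z)\le\|\mu\|/2$.

A point $x\notin Z$ belongs to at most one $X_j(a,b)$ for each $(a,b)$. Thus the set
\[
\mathcal J(x)=\{j:x\in X_j(a,b)\text{ for some }(a,b)\}
\]
has at most $(k+1)^2$ elements. Partition the complement of $Z$ into at most $2^J$ pieces according to $\mathcal J(x)$. If $j\notin\mathcal J$, the corresponding piece avoids every $X_j(a,b)$, so \eqref{eq:greedy} bounds its mass on rectangles with sides in $S$. For a general rectangle, we may assume that the sides are at most $1$, at the cost of a constant. Rounding both sides up to elements of $S$ multiplies the area by at most $\delta^{-2/k}$. Hence the piece satisfies $\mathrm R(\Theta_j,O(\delta^{-1/k}))$.

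Now repeat the construction with $\mu|_Z$. After $O(\Lambda)$ rounds the remaining mass is at most $\delta^\sigma$. This last piece satisfies $\mathrm R(\Theta_j,1)$ for every $j$.
\end{proof}

\subsection{The incidence bound for rich tubes}

Identify the line $x_2=ax_1+b$ with the point $(a,b)$. For dyadic $r$, an \emph{$r$-tube} is a dyadic square of side $r$ in the $(a,b)$-plane, regarded as a set of lines. We use the following theorem in its dual form.

\begin{theorem}[Wang--Wu {\cite[Theorem 1.5]{WW}}]\label{thm:WW}
Let $0<\eps<1$ and $C,\gamma\ge1$, and let $\Delta\le1$ be dyadic. Let $X\subset B(0,C)$ have at most $(w/\Delta)^\sigma$ points in each dyadic square of side $w\in[\Delta,1]$. For each $x\in X$, let $\T(x)$ be a family of between $n$ and $2n$ $\Delta$-tubes in $[0,1)^2$, each containing a line through $x$. Suppose that every $w$-tube, $w\in[\Delta,1]$, contains at most
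\[
\min\{\gamma(w/\Delta)^\sigma,\ Cw^\eps n\}
\]
members of $\T(x)$. Then
\[
\#\bigcup_{x\in X}\T(x)\gtrsim_{\eps,C}\Delta^\eps\gamma^{-1/2}n^{3/2}\Delta^{\sigma/2}\,\#X.
\]
\end{theorem}

In the notation of \cite{WW}, this is the case $t=t^*=\sigma$, $\lambda\asymp n\Delta$, $(\eps_1,\eps_2)=(\eps,\eps^2)$. The dual form is also stated in \cite[Section 2]{DO2}.

For the rest of this subsection, $\Theta$ is contained in an arc of length $1$. After a rotation, its directions have slopes in $[-1,1]$ and the measures are supported in $B(0,2)$. A tube is \emph{incident} to $x$ if it contains a line through $x$ with direction in $\Theta$. Each point is incident to $O(1/r)$ tubes of size $r$.

\begin{proposition}[Rich tubes]\label{prop:rich}
Let $\mu$ satisfy $\mathrm R(\Theta,M)$. Let $r\in[\delta,1]$ be dyadic, $\gamma\ge1$ and $\kappa>0$. For each $x$, let $\T(x)$ be a family of $r$-tubes incident to $x$, with at most $\gamma(w/r)^\sigma$ members in any $w$-tube, $w\in[r,1]$. Suppose that every $T\in\T:=\bigcup_x\T(x)$ satisfies
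\[
\mu\{x:T\in\T(x)\}\ge\kappa r^\sigma.
\]
Then
\[
I:=\int\#\T(x)\,d\mu(x)\lesssim_\eps\delta^{-\eps}M^2\gamma\kappa^{-2}r^{-\sigma}\|\mu\|.
\]
\end{proposition}

\begin{proof}
We may assume that $I>0$. The richness hypothesis gives $I\ge\kappa r^\sigma\#\T$, so we look for a lower bound on $\#\T$.

Write $\T(x)[S]$ for the members of $\T(x)$ contained in a tube $S$. If $\T(x)\ne\emptyset$, choose $\rho(x)\in[r,1]$ and a $\rho(x)$-tube $S(x)$ that maximize $\rho^{-\eps}\#\T(x)[S]$. Comparing with the $O(1)$ relevant tubes of size $1$, we see that $\#\T(x)[S(x)]\gtrsim\delta^\eps\#\T(x)$. By pigeonholing, there are $\rho$, $n$ and a set $X$ such that $\rho(x)=\rho$ and $n\le\#\T(x)[S(x)]\le2n$ on $X$, and
\begin{equation}\label{eq:pigeon}
n\,\mu(X)\gtrsim\delta^{2\eps}I.
\end{equation}

Fix a $\rho$-tube $S=[a_0,a_0+\rho)\times[b_0,b_0+\rho)$ for which $X_S=\{x\in X:S(x)=S\}$ is nonempty. Put $\Delta=r/\rho$ and
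\[
\Psi(x)=\Big(x_1,\ \frac{x_2-a_0x_1-b_0}\rho\Big).
\]
This map sends the $r$-tubes in $S$ to the $\Delta$-tubes in $[0,1)^2$, and sends $X_S$ into $B(0,4)$. The tube $S$ contains a line with direction $\theta\in\Theta$ and slope within $\rho$ of $a_0$. So the preimage of a square of side $w\in[\Delta,1]$ lies in a $Cw\times C\rho w$ rectangle with direction $\theta$. Since $\rho w\ge\delta$, this preimage has mass $O(M\rho^{\sigma/2}w^\sigma)$.

Let $X'$ be a maximal subset of $\Psi(X_S)$ with at most $(w/\Delta)^\sigma$ points in each dyadic $w$-square, $w\in[\Delta,1]$. By maximality, each point of $\Psi(X_S)$ lies in such a square containing at least $\frac12(w/\Delta)^\sigma$ points of $X'$. Summing over the maximal squares of this kind gives
\[
\mu(X_S)\lesssim M\rho^{\sigma/2}\Delta^\sigma\,\#X'.
\]
By the choice of $S(x)$, a $w\rho$-tube inside $S$ contains at most $2w^\eps n$ members of $\T(x)$. So Theorem~\ref{thm:WW} applies to $X'$ and the images of the families $\T(x)[S]$. It shows that
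\[
\#\{T\in\T:T\subset S\}\gtrsim\delta^\eps\gamma^{-1/2}n^{3/2}M^{-1}r^{-\sigma/2}\mu(X_S).
\]
Sum over $S$ and use \eqref{eq:pigeon}:
\[
I\ge\kappa r^\sigma\#\T\gtrsim\delta^{3\eps}\kappa r^{\sigma/2}(n/\gamma)^{1/2}M^{-1}I.
\]
Hence $n\lesssim\delta^{-6\eps}M^2\gamma\kappa^{-2}r^{-\sigma}$. Since $I\lesssim\delta^{-2\eps}n\|\mu\|$ by \eqref{eq:pigeon}, the result follows after renaming $\eps$.
\end{proof}

Say that a line $\ell$ is \emph{$r$-close} to $\ell_0$ if their directions differ by at most $r$ and some point of $\ell\cap B(0,2)$ is within distance $r$ of $\ell_0$. The lines with direction in $\Theta$ that are $r$-close to a given line lie in $O(1)$ tubes of size $\asymp r$. The next lemma converts non-concentration of directions into non-concentration on tubes, and replaces the constant $\kappa$ by roughly its square root.

\begin{lemma}[Deleting pairs]\label{lem:prune}
Let $\|\mu\|,\|\nu\|\le1$, and let $\mu$ satisfy $\mathrm R(\Theta,M)$. Let $G$ be a set of pairs, and for $(x,y)\in G$ let $\ell_{x,y}$ be a line through $x$ with direction in $\Theta$. Suppose that, for some $\kappa\ge1$,
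\begin{equation}\label{eq:directions}
\nu\{y:(x,y)\in G,\ \ell_{x,y}\text{ has direction in }\omega\}\le\kappa|\omega|^\sigma
\end{equation}
for every $x$ and every arc $\omega$ of length $|\omega|\ge\delta$. Then for each $\lambda\in[1,1/\delta]$ there is $G'\subset G$ such that
\[
(\mu\times\nu)(G\setminus G')\lesssim_\eps\delta^{-\eps}M^2\|\mu\|/\lambda
\]
and, for every line $\ell_0$ and every $r\ge\delta$,
\begin{equation}\label{eq:pruned}
\mu\{x:\ell_{x,y}\text{ is $r$-close to $\ell_0$ for some $y$ with }(x,y)\in G'\}\le C_0\Lambda(\kappa\lambda)^{1/2}r^\sigma.
\end{equation}
Here $C_0\ge1$ is an absolute constant.
\end{lemma}

\begin{proof}
Fix a dyadic $r\in[\delta,1]$. For an $r$-tube $T$ put
\[
m(x,T)=\nu\{y:(x,y)\in G,\ \ell_{x,y}\in T\}\le1.
\]
First delete all pairs with $\ell_{x,y}\in T$ and $m(x,T)\le\delta^2$. Their mass is $O(\delta^2r^{-1}\|\mu\|)=O(\|\mu\|/\lambda)$.

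For dyadic $u\in[\delta^2,1]$, let $\T_u(x)=\{T:u<m(x,T)\le2u\}$. By \eqref{eq:directions}, a $w$-tube contains at most $\gamma(w/r)^\sigma$ members of $\T_u(x)$, where $\gamma=\kappa r^\sigma/u$. In particular $\gamma\ge1$ unless all the $\T_u(x)$ are empty. Call $T$ \emph{heavy for $u$} if
\[
\mu\{x:T\in\T_u(x)\}\ge(\kappa\lambda)^{1/2}r^\sigma.
\]
Delete the pairs with $\ell_{x,y}\in T\in\T_u(x)$ and $T$ heavy for $u$. By Proposition~\ref{prop:rich}, applied to the heavy members of the families $\T_u(x)$, their mass is
\[
\lesssim u\cdot\delta^{-\eps}M^2\gamma(\kappa\lambda)^{-1}r^{-\sigma}\|\mu\|=\delta^{-\eps}M^2\|\mu\|/\lambda.
\]

Let $G'$ be what remains after doing this for all $O(\Lambda^2)$ choices of $r$ and $u$. Suppose that $(x,y)\in G'$ and that $\ell_{x,y}$ lies in an $r$-tube $T$. Then $T\in\T_u(x)$ for some $u$ for which $T$ is not heavy. Summing over $u$, the points $x$ that arise in this way for a given $T$ have mass $O(\Lambda(\kappa\lambda)^{1/2}r^\sigma)$. This gives \eqref{eq:pruned} for $r\le1$, and the case $r>1$ is trivial.
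\end{proof}

\subsection{The bound for one difference cube}

In this subsection we make the following assumptions, and constants may depend on $c$.
\begin{itemize}
\item The measures $\mu,\nu$ have mass at most $1$, and their supports are at distance at least $c$.
\item The directions of $x-y$, for $x\in\operatorname{supp}\mu$ and $y\in\operatorname{supp}\nu$, belong to a set $\Theta$ contained in an arc of length $1$.
\item Both measures satisfy $\mathrm R(\Theta,M)$ and $\mathrm R(\Theta^\perp,M)$, where $\Theta^\perp=\Theta+\pi/2$.
\item Every dyadic $\delta$-square has $\nu$-mass at most $h$.
\end{itemize}
For a dyadic $\delta$-cube $q\subset\R^3$, define
\[
\Gamma_q=\{(x,y)\in\operatorname{supp}\mu\times\operatorname{supp}\nu:\Phi(x)-\Phi(y)\in q\},\qquad n(q)=(\mu\times\nu)(\Gamma_q).
\]

\begin{proposition}[Fixed-difference fibre]\label{prop:fibre}
For each $\lambda\in[1,1/\delta]$ there is a set $G_\lambda$ of pairs such that
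\[
(\mu\times\nu)(G_\lambda^c)\lesssim_\eps\delta^{-\eps}M^2(\|\mu\|+\|\nu\|)/\lambda
\]
and, for every $q$,
\[
(\mu\times\nu)(\Gamma_q\cap G_\lambda)\lesssim\Lambda^2\lambda h\delta^\sigma.
\]
\end{proposition}

\begin{proof}
Call a set $G$ of pairs \emph{$\kappa$-regular} if \eqref{eq:directions} holds with $\ell_{x,y}=\ell(x,y)$, and also holds with the roles of $(x,\mu)$ and $(y,\nu)$ exchanged. The set of all pairs is $\kappa_0$-regular with $\kappa_0=\delta^{-\sigma}$.

Suppose that $G$ is $\kappa$-regular, and apply Lemma~\ref{lem:prune} to the lines $\ell(x,y)$. For fixed $y$, the lines through $y$ with direction in an arc $\omega$ are all $|\omega|$-close to a single line. So \eqref{eq:pruned} gives, for every $y$,
\[
\mu\{x:(x,y)\in G',\ \ell(x,y)\text{ has direction in }\omega\}\le C_0\Lambda(\kappa\lambda)^{1/2}|\omega|^\sigma.
\]
Apply the lemma to $G$ once more, with the roles exchanged, and intersect the two resulting sets. We obtain a $C_0\Lambda(\kappa\lambda)^{1/2}$-regular set.

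Iterating gives constants $\kappa_{j+1}=C_0\Lambda(\kappa_j\lambda)^{1/2}$. If $\kappa_*=C_0^2\Lambda^2\lambda$, then $\kappa_j/\kappa_*=(\kappa_0/\kappa_*)^{2^{-j}}$. So after $\Lambda$ steps we have a $2\kappa_*$-regular set $G$.

For this set, \eqref{eq:directions} also holds for the perpendicular lines $\ell_{x,y}=\ell^\perp(x,y)$, with $\kappa=2\kappa_*$. Apply Lemma~\ref{lem:prune} to these lines, using $\mathrm R(\Theta^\perp,M)$, and call the resulting set $G_\lambda$. We have used the lemma $O(\Lambda)$ times, so the complement of $G_\lambda$ has the required mass.

Finally, let $(x_0,y_0)$ and $(x,y)$ belong to $\Gamma_q$, and put $v_0=x_0-y_0$. By \eqref{eq:linear},
\[
x-y=v_0+O(\delta),\qquad (x-x_0)\cdot v_0=O(\delta).
\]
Since $|v_0|\ge c$, the line $\ell^\perp(x,y)$ is $O(\delta)$-close to $\ell^\perp(x_0,y_0)$. By \eqref{eq:pruned}, the points $x$ that occur in $\Gamma_q\cap G_\lambda$ have mass $O(\Lambda(\kappa_*\lambda)^{1/2}\delta^\sigma)=O(\Lambda^2\lambda\delta^\sigma)$. Given $x$, the point $y$ lies in a ball of radius $O(\delta)$, which has $\nu$-mass $O(h)$.
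\end{proof}

\begin{lemma}\label{lem:bilinear}
Under the same assumptions,
\[
\sum_qn(q)^2\lesssim_\eps\delta^{\sigma-\eps}M^2h(\|\mu\|+\|\nu\|).
\]
\end{lemma}

\begin{proof}
We always have $n(q)\lesssim h$. Let $t=C\Lambda^2h\delta^\sigma$, with $C$ so large that $n(q)\le t/\delta$ and the fibre bound in Proposition~\ref{prop:fibre} is at most $\lambda t/2$. The cubes with $n(q)\le t$ contribute at most $t\|\mu\|\|\nu\|$.

Let $\lambda\in[1,1/\delta]$ be dyadic. If $\lambda t<n(q)\le2\lambda t$, then at least half of the mass of $\Gamma_q$ lies outside $G_\lambda$. The sets $\Gamma_q$ are disjoint, so these cubes contribute at most
\[
2\lambda t\cdot2(\mu\times\nu)(G_\lambda^c)\lesssim t\,\delta^{-\eps}M^2(\|\mu\|+\|\nu\|).
\]
Now sum over $\lambda$.
\end{proof}

\section{The $\delta$-energy estimate}\label{sec:energy}

In this section we prove Theorem~\ref{thm:weighted}, and then Theorem~\ref{thm:main}. When $\mu$ is fixed and $\alpha\subset[0,1)^2$, we abbreviate $F=F_\mu$ and $F_\alpha=F_{\mu|_\alpha}$.

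\subsection{The broad contribution}

For sets $\alpha_1,\dots,\alpha_J\subset[0,1)^2$, let $\Theta_{ij}$ be the set of directions of $x-y$ with $x\in\alpha_i$ and $y\in\alpha_j$. We call the sets \emph{$c$-transverse} if they are at mutual distance at least $c$, each $\Theta_{ij}$ lies in an arc of length $1$, and $\dist(\Theta_{ij},\Theta_{il})\ge c$ whenever $i,j,l$ are distinct.

\begin{proposition}\label{prop:broad}
For every $\eps>0$ there is an integer $J=J(\eps)$ with the following property. Let $\alpha_1,\dots,\alpha_J$ be $c$-transverse and let $[\mu]_\delta\le1$. Let $B$ run over the cubes of a grid of side $H\ge1$ that meet $B(0,1/\delta)$. Then
\[
\sum_B\min_{1\le i\le J}\|F_{\alpha_i}\|_{L^\infty(B)}^4\lesssim_{\eps,c,H}\delta^{\sigma-3-\eps}D_\delta(\mu).
\]
\end{proposition}

\begin{proof}
Put $k=\lceil4/\eps\rceil$ and $J=4(k+1)^2+2$.

We first sort the dyadic $\delta$-squares by mass. Let $h$ run over the numbers $2^l\delta^2\|\mu\|$ with $0\le l\le2\Lambda$. Let $\mu^h$ be the restriction of $\mu$ to the squares with mass in $(h/2,h]$. For $l=0$, we include all squares of mass at most $h$. Then $\mu=\sum_h\mu^h$, and
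\begin{equation}\label{eq:levels}
h\|\mu^h\|\le2D_\delta(\mu).
\end{equation}
For $l\ge1$ this is immediate. For $l=0$ it follows from Cauchy--Schwarz, since there are $\delta^{-2}$ squares.

Apply Lemma~\ref{lem:split} to each $\mu^h|_{\alpha_i}$ with the sets $\Theta_{ij}$, $j\ne i$. Then apply it to each resulting piece with the sets $\Theta_{ij}^\perp$. This writes $\mu|_{\alpha_i}$ as a sum of $O(\Lambda^3)$ pieces. Call a piece \emph{good for $j$} if it satisfies both $\mathrm R(\Theta_{ij},M)$ and $\mathrm R(\Theta_{ij}^\perp,M)$, where $M=O(\delta^{-1/k})$ comes from the lemma. Each piece is good for all but at most $2(k+1)^2$ indices $j\ne i$.

Fix $B$. For each $i$, let $\mu_i$ be a piece of $\mu|_{\alpha_i}$ for which $\|F_{\mu_i}\|_{L^\infty(B)}$ is largest. The number of ordered pairs $(i,j)$ with $\mu_i$ not good for $j$ is at most $2(k+1)^2J<\binom J2$. So there are $i\ne j$ such that $\mu_i$ is good for $j$ and $\mu_j$ is good for $i$. Call such a pair of pieces \emph{compatible}. Then
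\[
\min_l\|F_{\alpha_l}\|_{L^\infty(B)}^4\lesssim\Lambda^{12}\|F_{\mu_i}\|_{L^\infty(B)}^2\|F_{\mu_j}\|_{L^\infty(B)}^2.
\]
There are $O(\Lambda^6)$ compatible pairs in total. It therefore suffices to show that each compatible pair $(\mu',\nu')$ satisfies
\begin{equation}\label{eq:compatible}
\sum_B\|F_{\mu'}\|_{L^\infty(B)}^2\|F_{\nu'}\|_{L^\infty(B)}^2\lesssim\delta^{\sigma-3-3\eps/4}D_\delta(\mu).
\end{equation}

The function $F_{\mu'}$ has spectrum in a fixed ball, so it is reproduced by convolution with a fixed Schwartz function. Hence for every $\xi\in B$,
\[
\|F_{\mu'}\|_{L^\infty(B)}^2\lesssim_H\int|F_{\mu'}(\xi+u)|^2w_1(u)\,du.
\]
The same holds for $\nu'$. Thus the left side of \eqref{eq:compatible} is
\[
\lesssim_H\sup_{u,u'}\int|F_{\mu'}(\xi+u)\overline{F_{\nu'}(\xi+u')}|^2w_\delta(\xi)\,d\xi.
\]
The function inside the absolute value is the Fourier transform of a complex measure. That measure is dominated by the image of $\mu'\times\nu'$ under $(x,y)\mapsto\Phi(x)-\Phi(y)$. By Lemma~\ref{lem:positive}, the integral is $O(\delta^{-3}\sum_qn(q)^2)$, where $n(q)$ is formed from $\mu'$ and $\nu'$.

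Say that $\mu'\le\mu^{h'}$ and $\nu'\le\mu^h$. By symmetry we may assume that $h\le h'$. Lemma~\ref{lem:bilinear}, the bound $M^2\lesssim\delta^{-\eps/2}$ and \eqref{eq:levels} give
\[
\sum_qn(q)^2\lesssim\delta^{\sigma-3\eps/4}\big(h'\|\mu^{h'}\|+h\|\mu^h\|\big)\lesssim\delta^{\sigma-3\eps/4}D_\delta(\mu).
\]
This proves \eqref{eq:compatible}.
\end{proof}

\subsection{The normalization of one cap}

Let $\mathfrak C(\delta)$ be the least constant such that
\[
\cE_\delta(\mu)\le\mathfrak C(\delta)\,\delta^\sigma[\mu]_\delta^2\|\mu\|^2D_\delta(\mu)
\]
for all $\mu$. By \eqref{eq:energyF}, the bound $|F|\le\|\mu\|$ and Lemma~\ref{lem:positive}, we have $\cE_\delta(\mu)\lesssim\|\mu\|^4D_\delta(\mu)$. Therefore
\begin{equation}\label{eq:trivial}
\mathfrak C(\delta)\lesssim\delta^{-\sigma}.
\end{equation}

Parabolic rescaling enlarges the horizontal tolerance less than the vertical one. The factor $D_\delta(\mu)$ lets us keep the resulting gain.

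\begin{lemma}[Rescaling]\label{lem:rescale}
Let $K\ge2$ be a power of $2$ with $K^2\delta\le1$, and let $\tau$ be a dyadic square of side $1/K$. Then
\[
\cE_\delta(\mu|_\tau)\lesssim\mathfrak C(K^2\delta)\,\delta^\sigma[\mu]_\delta^2\,\mu(\tau)^2D_\delta(\mu|_\tau),
\]
with a constant independent of $K$.
\end{lemma}

\begin{proof}
Let $x_\tau$ be the lower left corner of $\tau$, and let $\nu$ be the image of $\mu|_\tau$ under $x\mapsto z=K(x-x_\tau)$. Put $\eta=K\delta$ and $\Delta=K^2\delta$. If $|\sum^\pm\Phi(x_i)|\le\delta$, then
\[
\big|\textstyle\sum^\pm z_i\big|\le\eta,\qquad\big|\sum^\pm|z_i|^2\big|\le4\Delta.
\]
For a dyadic $\Delta$-square $Q$, let $z_Q$ be its lower left corner and let $\nu_Q=\nu|_Q$. The squares $Q_i$ containing such points $z_i$ satisfy $|\sum^\pm\Phi(z_{Q_i})|\lesssim\Delta$. With $g(z)=e^{-\pi|z|^2}$, Fourier inversion in $\R^2$ gives
\[
(\nu_{Q_1}\times\dots\times\nu_{Q_6})\big\{\big|\textstyle\sum^\pm z_i\big|\le\eta\big\}\lesssim\displaystyle\eta^2\int g(\eta\zeta)\prod_{i=1}^6|\widehat{\nu_{Q_i}}(\zeta)|\,d\zeta.
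\]
Let $\nu^\zeta$ be the measure with an atom of mass $|\widehat{\nu_Q}(\zeta)|$ at each $z_Q$. Summing over the admissible $Q_1,\dots,Q_6$, we get
\[
\cE_\delta(\mu|_\tau)\lesssim\eta^2\int g(\eta\zeta)\,\cE_\Delta(\nu^\zeta)\,d\zeta.
\]
Since $|\widehat{\nu_Q}|\le\nu(Q)$, we have $\|\nu^\zeta\|\le\mu(\tau)$ and $[\nu^\zeta]_\Delta\lesssim K^{-\sigma}[\mu]_\delta$. Moreover, by Lemma~\ref{lem:positive},
\[
\eta^2\int g(\eta\zeta)D_\Delta(\nu^\zeta)\,d\zeta=\sum_Q\eta^2\int g(\eta\zeta)|\widehat{\nu_Q}(\zeta)|^2\,d\zeta\lesssim\sum_QD_\eta(\nu_Q)=D_\delta(\mu|_\tau).
\]
Now apply the definition of $\mathfrak C(\Delta)$ to each $\nu^\zeta$, and note that $\Delta^\sigma K^{-2\sigma}=\delta^\sigma$.
\end{proof}

\subsection{The nearly collinear contribution}

\begin{theorem}[Bourgain--Demeter \cite{BD}]\label{thm:BD}
Let $\{I\}$ be a boundedly overlapping family of intervals of length $O(1/K)$ in a fixed bounded interval. Let $f_I$ be Schwartz functions on $\R^2$, with $\widehat{f_I}$ supported in the $O(K^{-2})$-neighborhood of $\{(t,t^2):t\in I\}$. Then
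\[
\Big\|\sum_If_I\Big\|_6\lesssim_\eps K^\eps\Big(\sum_I\|f_I\|_6^2\Big)^{1/2}.
\]
\end{theorem}

Fix a Schwartz function $\psi$ on $\R^3$ with $|\psi|\ge1$ on $[-1,1]^3$ and $\widehat\psi$ supported in the unit ball. For a cube $B$ of side $K^2$ centered at $\xi_B$, put $\psi_B(\xi)=\psi((\xi-\xi_B)/K^2)$.

\begin{lemma}\label{lem:narrow}
Let $\mathcal S$ be a family of dyadic squares of side $1/K$ in $[0,1)^2$, all of which meet the $1/K$-neighborhood of one line. Then
\[
\Big\|\sum_{\tau\in\mathcal S}F_\tau\Big\|_{L^6(B)}\lesssim_\eps K^\eps\Big(\sum_{\tau\in\mathcal S}\|\psi_BF_\tau\|_6^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Rotate so that the line is $x_2=b$, with $|b|\lesssim1$. On the squares of $\mathcal S$ we have
\[
|x|^2-2bx_2+b^2=x_1^2+O(K^{-2}).
\]
The spectrum of $\psi_BF_\tau$ lies within $K^{-2}$ of $-\Phi(\tau)$. So after one bounded, volume preserving affine change of the frequency variables, it lies in the product of $\R$ with the $O(K^{-2})$-neighborhood of a parabolic arc of length $O(1/K)$. These arcs have bounded overlap. Apply Theorem~\ref{thm:BD} to $\sum_\tau\psi_BF_\tau$ on each two-dimensional slice, and use Minkowski's inequality in the remaining variable.
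\end{proof}

\subsection{Summing over the scales}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Fix $\eps>0$, and let $J=J(\eps)$ be given by Proposition~\ref{prop:broad}. Let $K$ be a large power of $2$, to be chosen in terms of $\eps$. We claim that for $\delta\le K^{-2}$,
\begin{equation}\label{eq:recursion}
\mathfrak C(\delta)\le C_{\eps,K}\,\delta^{-\eps}+C_\eps K^\eps\,\mathfrak C(K^2\delta),
\end{equation}
where $C_\eps$ does not depend on $K$.

By homogeneity we may assume that $[\mu]_\delta=1$. Let $B$ run over the cubes of a grid of side $K^2$ that meet $B(0,1/\delta)$, and put
\[
a_B=\Big(|B|^{-1}\int_B|F|^6\Big)^{1/6}\le\|\mu\|.
\]
Divide $[0,1)^2$ into $K^8$ dyadic squares $\alpha$ of side $K^{-4}$. Call $\alpha$ \emph{significant for $B$} if
\[
\|F_\alpha\|_{L^\infty(B)}\ge\tfrac12K^{-8}a_B.
\]
Select significant squares one at a time. Each new center must be at distance at least $1/K$ from the earlier centers, and from every line through two of them. Call $B$ \emph{broad} if we can select $J$ squares in this way, and \emph{narrow} if the process stops sooner.

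\smallskip
\emph{Broad cubes.} Let $\alpha_1,\dots,\alpha_J$ be the selected squares. Any three of their centers form a triangle of area at least $K^{-2}/2$, with sides at most $\sqrt2$. So each of its angles has sine at least $K^{-2}/2$. Each $\Theta_{ij}$ lies within $O(K^{-3})$ of the direction joining the two centers. For large $K$, the squares are therefore $\frac14K^{-2}$-transverse. Also,
\[
\int_B|F|^6=K^6a_B^6\lesssim_K\|\mu\|^2\min_i\|F_{\alpha_i}\|_{L^\infty(B)}^4.
\]
There are at most $K^{8J}$ possible tuples of squares. Applying Proposition~\ref{prop:broad} to each of them gives
\begin{equation}\label{eq:broadsum}
\sum_{B\text{ broad}}\int_B|F|^6\lesssim_{\eps,K}\delta^{\sigma-3-\eps}\|\mu\|^2D_\delta(\mu).
\end{equation}

\smallskip
\emph{Narrow cubes.} In this case there are at most $J^2$ lines such that the center of every significant square is within $1/K$ of one of them. Let $\mathcal S$ consist of the dyadic squares $\tau$ of side $1/K$ that meet the $1/K$-neighborhood of these lines. The squares $\alpha$ outside $\bigcup\mathcal S$ are not significant, so together they contribute at most $a_B/2$ to $|F|$ at each point of $B$. Hence
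\[
\|F\|_{L^6(B)}\le2\Big\|\sum_{\tau\in\mathcal S}F_\tau\Big\|_{L^6(B)}\lesssim_\eps J^2K^{\eps/6}\Big(\sum_\tau\|\psi_BF_\tau\|_6^2\Big)^{1/2},
\]
by Lemma~\ref{lem:narrow}. The last sum runs over all dyadic squares of side $1/K$.

Since $K^2\le1/\delta$, we have $\sum_B|\psi_B|^6\lesssim w_\delta$. Minkowski's inequality and \eqref{eq:energyF} now give
\[
\sum_{B\text{ narrow}}\int_B|F|^6\lesssim_\eps K^\eps\Big(\sum_\tau\Big(\int|F_\tau|^6w_\delta\Big)^{1/3}\Big)^3\lesssim K^\eps\delta^{-3}\Big(\sum_\tau\cE_\delta(\mu|_\tau)^{1/3}\Big)^3.
\]
By H\"older's inequality,
\[
\Big(\sum_\tau\mu(\tau)^{2/3}D_\delta(\mu|_\tau)^{1/3}\Big)^3\le\Big(\sum_\tau\mu(\tau)\Big)^2\sum_\tau D_\delta(\mu|_\tau)=\|\mu\|^2D_\delta(\mu).
\]
So Lemma~\ref{lem:rescale} yields
\begin{equation}\label{eq:narrowsum}
\sum_{B\text{ narrow}}\int_B|F|^6\lesssim_\eps K^\eps\,\mathfrak C(K^2\delta)\,\delta^{\sigma-3}\|\mu\|^2D_\delta(\mu).
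\end{equation}
Together with \eqref{eq:energyF}, the bounds \eqref{eq:broadsum} and \eqref{eq:narrowsum} prove \eqref{eq:recursion}.

\smallskip
Choose $K$ so that $C_\eps K^{-\eps}\le1/2$. Then \eqref{eq:recursion} implies
\[
\delta^\eps\mathfrak C(\delta)\le C_{\eps,K}+\tfrac12(K^2\delta)^\eps\mathfrak C(K^2\delta).
\]
We iterate this until the scale exceeds $K^{-2}$, and then use \eqref{eq:trivial}. The result is $\mathfrak C(\delta)\lesssim_\eps\delta^{-\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Changing $\delta$ by a factor of at most $2$, we may assume that it is dyadic. Let $\sigma=\min\{s,1\}$, and let $\mu$ be counting measure on $\Phi^{-1}(P)$. Since $\Phi$ is bi-Lipschitz on the square, we have $[\mu]_\delta\lesssim\delta^{-s}$, $\|\mu\|=N$ and $D_\delta(\mu)\lesssim N$. Theorem~\ref{thm:weighted} gives $\E_{3,\delta}(P)\lesssim\delta^{\sigma-2s-\eps}N^3$, which is \eqref{eq:main}.
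\end{proof}

\section{$L^p$ Fourier decay and triple sums}

Because Theorem~\ref{thm:weighted} allows weights, the passage to Frostman measures is direct.

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Let $\sigma=\min\{s,1\}$, and choose a dyadic $\delta$ with $R\le1/\delta<2R$. Project $\mu$ to the plane, and move the mass of each dyadic $\delta$-square to its lower left corner. Call the resulting measure $\nu$. Then $\|\nu\|=1$, $[\nu]_\delta\lesssim1$ and $D_\delta(\nu)\lesssim\delta^s$. Each point of $\PP$ has moved by $O(\delta)$. So Lemma~\ref{lem:positive}, applied to $\mu*\mu*\mu$, and Theorem~\ref{thm:weighted} give
\[
\int_{B(0,R)}|\widehat\mu|^6\lesssim R^3\cE_\delta(\nu)\lesssim R^{3-s-\sigma+\eps}.
\]
This is \eqref{eq:fourier}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Lemma~\ref{lem:positive} gives $\int_{B(0,R)}|\widehat\mu|^2\lesssim R^{3-s}$. For $2\le p\le6$, interpolate between this bound and \eqref{eq:fourier} by H\"older's inequality. For $p\ge6$, use $|\widehat\mu|\le1$.

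(b) Let $0<s<\dimH A$. By Frostman's lemma, some compact subset of $A$ supports an $s$-Frostman measure $\mu$. If $0<t<\min\{2s,s+1\}$, then summing \eqref{eq:fourier} over dyadic $R$ shows that
\[
\int|\widehat\mu(\xi)|^6|\xi|^{t-3}\,d\xi<\infty.
\]
This says that $\mu*\mu*\mu$ has finite Riesz $t$-energy. Its support lies in $A+A+A$, so $\dimH(A+A+A)\ge t$; see \cite{M}. Now let $t$ and $s$ increase to their limits.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
Put $\delta=1/R$, and let $P$ be one of the two examples from the introduction. Spread mass $1/\#P$ uniformly over the $\delta/10$-neighborhood in $\PP$ of each point of $P$. The resulting measure $\mu$, which depends on $R$, is $s$-Frostman with a constant independent of $R$. By Lemma~\ref{lem:positive},
\[
\int_{B(0,R)}|\widehat\mu|^{2k}\gtrsim_kR^3(\#P)^{-2k}\,\E_{k,\delta}(P).
\]
For the lattice, \eqref{eq:lattice} and $|\widehat\mu|\le1$ give $\int_{B(0,R)}|\widehat\mu|^p\gtrsim_pR^{3-\min\{2s,s+1\}}$ for every finite $p$. So \eqref{eq:fourier} is sharp for all $p\ge6$.

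For the train track, \eqref{eq:track} gives $\int_{B(0,R)}|\widehat\mu|^4\gtrsim R^{3-3s/2}$. This matches Corollary~\ref{cor:main}(a) at $p=4$. The exponent in that corollary is linear in $p$ on $[2,6]$, while $\log\int_{B(0,R)}|\widehat\mu|^p$ is convex in $p$. Hence the exponent is sharp on the whole interval.

For sumsets, let $0<s<2$ and let the integers $n_j$ increase sufficiently fast. Put $\delta_j=n_j^{-2/s}$. The set
\[
X=\bigcap_j\{x\in[0,\tfrac12]^2:\dist(x,n_j^{-1}\Z^2)\le\delta_j\}
\]
has Hausdorff dimension $s$; see \cite{F}. As in the lattice example, the $k$-fold sumset of $A=\Phi(X)$ is covered by $O_k(\delta_j^{-\min\{2s,s+1\}})$ balls of radius $\delta_j$. Thus equality holds in Corollary~\ref{cor:main}(b), and adding more copies of $A$ does not increase the dimension.
\end{remark}

\end{document}
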